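# Sneutrino inflation and a radiatively generated intermediate scale without axion domain walls

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an extension of the minimal supersymmetric standard model in which a right-handed sneutrino drives inflation and neutrino loops break a U(1) Peccei-Quinn (PQ) symmetry. Models with a quartic sneutrino potential cannot do both, because the Majorana couplings needed for the breaking destabilise the inflationary trajectory. One extra singlet, which gives the inflaton a Dirac mass, removes this obstruction. An explicit example has $n_s\simeq0.973$, $r\simeq0.003$ and $H\simeq10^{13}$ GeV. The phase of the PQ field is locked to that of the inflaton. For axion dark matter with misalignment angle $\theta_i$, the ratio of isocurvature to adiabatic power is then $(3r/2\theta_i)^2$, independently of the inflaton's Kähler metric. An exact identity shows that the homogeneous PQ field cannot reach the origin while the pressure is non-positive. This prevents symmetry restoration after inflation, to leading order in the ratio of $H$ to the inflaton mass. The locking term also transfers charge to the inflaton, and we estimate that it gives the baryon asymmetry for a reheat temperature near $10^8$ GeV.

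## 1 Introduction

The minimal supersymmetric standard model (MSSM) leaves open the origin of inflation, neutrino masses, the baryon asymmetry and the $\mu$-term, and it does not solve the strong CP problem. Gherghetta and Kane [1] proposed to address all of these with three right-handed neutrinos $N_i$ and two singlets $P$ and $P'$. They combined the radiative PQ breaking of Murayama, Suzuki and Yanagida [2] with sneutrino inflation [3], using the quartic potential from the coupling $PN_1^2$.

That scenario has three difficulties. A quartic potential is excluded by the limit $r<0.034$ [4]. The PQ symmetry breaks after the observable inflation with domain wall number six, so stable walls form. Finally, the couplings that break the symmetry make the inflationary trajectory tachyonic.

Kim, Lee and Park [5] found this instability in a related model with a non-minimal gravitational coupling. They required the other Majorana couplings to be below $10^{-5}$ and used new vector-like matter for the radiative breaking. They also concluded that their minimal model could not plausibly contain the QCD axion, since the non-minimal coupling violates the PQ symmetry. Pallis and Toumbas [6] used a PQ-violating coupling of the same type and introduced the PQ scale as a superpotential parameter.

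In this work we remove all three difficulties with one additional singlet $S$. The inflaton is still the sneutrino $N_1$, but it has a Dirac mass with $S$. The F-term of $P$ then vanishes during inflation, and the Majorana couplings of $N_2$ and $N_3$ can be of order one. The field $P$ starts near $10^{17}$ GeV, with its phase tied to that of $N_1$. After inflation it follows a shrinking minimum until the radiatively generated soft mass stops it near $10^{12}$ GeV. No second period of inflation is needed.

Several ingredients are known. We use sneutrino inflation with a Dirac mass [7], poles in the kinetic term [8] and Hubble-induced masses [9]. A large PQ field is known to suppress isocurvature [10,11], as is a large kinetic coefficient for the axion [12]. Nakayama and Takimoto [13] showed that locking the axion to a PQ-charged inflaton has the same effect, and applied this to non-supersymmetric Higgs inflation. An alternative, which we do not use, is to make the axion heavy during inflation by explicit PQ violation [14]. Harigaya et al. [15] found a conserved motion for a PQ field with a sextic potential in a matter-dominated universe, taking its initial value after inflation as an input. Our baryogenesis mechanism is related to those of refs. [16].

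Our results go beyond this work in four respects.

1. Sneutrino inflation, PQ breaking by neutrino loops and a QCD axion coexist, with no explicit PQ violation. We know of no earlier stable model with all three.
2. The isocurvature amplitude is fixed by $r$ and $\theta_i$ alone. It is smaller by a factor $r/4$ than that of a canonical PQ field held at the Planck scale.
3. The conservation law of ref. [15] extends to a monotonicity law for any expansion history with non-positive pressure. It includes the exit from inflation and the running soft mass.
4. A single PQ-invariant operator both suppresses isocurvature and generates a lepton asymmetry.

## 2 Sneutrino inflation in the supersymmetric standard model

The superpotential of refs. [1,2] is

$$
\begin{aligned}
W_0={}&h_Uu^cQH_u+h_Dd^cQH_d+h_Ee^cLH_d+h_N^{ij}N_iL_jH_u\\
&+\tfrac12h_iN_i^2P+\frac fMP^3P'+\frac gMPP'H_uH_d ,
\end{aligned}\tag{1}
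$$

where $M=2.4\times10^{18}$ GeV is the reduced Planck mass. Quarks, leptons and the $N_i$ have PQ charge $+1/2$. The fields $P$, $H_u$ and $H_d$ have charge $-1$, and $P'$ has charge $+3$. We use the same symbol for a superfield and its scalar component.

If only the sneutrinos are displaced, the potential is

$$
V=|F_P|^2=\tfrac14\Big|\sum_ih_iN_i^2\Big|^2 .\tag{2}
$$

Along real $N_1$, the imaginary parts of $N_a$ ($a=2,3$) have squared masses

$$
-\tfrac12h_1h_aN_1^2=-\sqrt3\,h_aHM .\tag{3}
$$

They roll towards $\sum h_iN_i^2=0$, where the potential vanishes. Planck-suppressed Kähler terms add only $O(H^2)$ to (3), so stability requires $h_a\lesssim H/M\lesssim10^{-5}$. This is the bound of ref. [5]. Radiative breaking needs $h_a\sim1$, so the inflationary energy cannot come from $F_P$.

We therefore introduce a singlet $S$ of PQ charge $-1/2$ and take

$$
W=W_0\big|_{h_1=0}+mSN_1 .\tag{4}
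$$

The Majorana couplings of $N_1$ are forbidden by the $Z_4$ symmetry $N_1\to iN_1$, $S\to-iS$. Only the couplings $y_j\equiv h_N^{1j}$ break this symmetry, so it is technically natural for them to be small.

We now set $M=1$, except where displaying it is useful, and write

$$
z=N_1/\Lambda=\sqrt x\,e^{i\vartheta},\qquad \hat\chi_i=e^{\gamma_iK_0/2}\chi_i .
$$

Here $K_0(|N_1|^2)$ is the Kähler potential of the inflaton, and $\chi_i$ runs over all other chiral fields. We choose $\gamma_i=1$ for $S,P,H_u,H_d$, $\gamma_i=-2$ for $P'$, and $\gamma_i=0$ otherwise. These weights sum to one in every term of (4), so no physical coupling acquires a factor of $e^{K_0}$. The full Kähler potential is

$$
K=K_0+\sum_i|\hat\chi_i|^2+|\hat S|^2\Big\{2|\hat P|^2-\kappa\big[{\rm Im}(e^{-i\delta x}z^2\hat P)\big]^2-\frac b4|\hat S|^2-b\sum_{i\ne S,P}|\hat\chi_i|^2\Big\}.\tag{5}
$$

It respects both U(1)$_{PQ}$ and $Z_4$, and $\delta$ is a CP-violating parameter. We take $\kappa=1$ and $b=3$. The form (5) is an assumption of the model. In particular, $\gamma_S=1$ is the choice that avoids the supergravity $\eta$-problem.

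Set all fields except $N_1$ and $P$ to zero. The potential has no terms linear in the omitted fields, so this is consistent. Then $W=0$, and the only nonzero derivatives of $W$ are $W_S=mN_1$ and $W_{P'}=fP^3$. The relevant metric components are

$$
K_{S\bar S}=e^{K_0}\Big(1+2|\hat P|^2-\kappa\big[{\rm Im}(e^{-i\delta x}z^2\hat P)\big]^2\Big),\qquad K_{P'\bar P'}=e^{-2K_0}.
$$

Define $J=|N_1|^2K_0'$ and $G=dJ/d|N_1|^2$. For $|\hat P|\ll1$ the supergravity Lagrangian is

$$
\begin{aligned}
{\cal L}={}&G|\partial N_1|^2(1+|\hat P|^2)+|\partial\hat P+iJ\hat P\,\partial\vartheta|^2-f^2|\hat P|^6\\
&-V\Big(1-|\hat P|^2+\kappa\big[{\rm Im}(e^{-i\delta x}z^2\hat P)\big]^2\Big),\qquad V=m^2|N_1|^2 .
\end{aligned}\tag{6}
$$

Let $\rho_K=G|\dot N_1|^2$ be the kinetic energy of the inflaton. The two terms in (6) quadratic in $|\hat P|$ combine into a squared mass $-(\rho_K+V)=-3H^2$. This holds at every instant while the inflaton dominates, including during its oscillations. During inflation $\hat P$ therefore sits at

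$$
|\hat P|^2=\frac{HM}f,\qquad \psi\equiv\arg(z^2\hat P)=\delta x \pmod\pi .\tag{7}
$$

The radial mode has squared mass $12H^2$, and the relative phase $\psi$ has squared mass $3\kappa x^2H^2$. Substituting (7) multiplies $V$ by $1-\frac23|\hat P|^2$, a correction of $10^{-3}$ for our parameters.

Expanding to second order in the remaining fields gives

$$
m_S^2=\frac{m^2}G+bV-\rho_K,\qquad m_i^2=(1+b)V-\gamma_i\rho_K .\tag{8}
$$

In addition, $N_a$ receives $h_a^2|\hat P|^2$ and $P'$ receives $9f^2|\hat P|^4$. The term (3) is absent because $F_P=0$. Apart from terms suppressed by $y_j$, the off-diagonal entries are an $S$–$P'$ mixing of order $H^2|\hat P|$ and an $H_uH_d$ mixing $fg|\hat P|^4=(g/f)H^2$. For $g\lesssim f$ all these fields are stable during inflation, with no small upper bound on $h_a$. Their time-averaged squared masses remain positive afterwards, since $\langle V\rangle\ge\langle\rho_K\rangle$ by eq. (19) below.

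The canonical inflaton $\phi$ satisfies $d\phi=\sqrt{2G}\,d|N_1|$, and the kinetic term of its phase is $\frac12F^2(\partial\vartheta)^2$ with $F^2=2G|N_1|^2$. Since $V\propto|N_1|^2$, we have $V_{,\phi}/V=2/F$. The slow-roll parameter and the number of e-foldings are therefore

$$
\epsilon=\frac2{F^2},\qquad {\cal N}=\int\frac F2\,d\phi=\frac{J-J_{\rm end}}2 ,\tag{9}
$$

for any choice of $K_0$.

As an example take $G=(1-x)^{-4}$, so that $J=\frac13\Lambda^2[(1-x)^{-3}-1]$. Then $1-x\simeq(\Lambda^2/6{\cal N})^{1/3}$, and

$$
r=16\epsilon=\frac{8(1-x)}{3{\cal N}x},\qquad n_s=1-2\epsilon+\frac{d\ln\epsilon}{d{\cal N}}=1-\frac4{3{\cal N}}-\frac r4 .\tag{10}
$$

The reheat temperature used in Section 3 corresponds to ${\cal N}\simeq50$ [17]. With $\Lambda=0.2M$ and ${\cal P}_\zeta=H^2/8\pi^2\epsilon=2.1\times10^{-9}$ we obtain

$$
n_s=0.973,\quad r=0.0029,\quad H=1.3\times10^{13}\ {\rm GeV},\quad m=1.2\times10^{14}\ {\rm GeV}.\tag{11}
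$$

The measured tilt is $0.9682\pm0.0032$ from the CMB alone and $0.9728\pm0.0029$ when DESI data are included [4].

We next compute the isocurvature perturbation. For $x^2>3/4$ both modes of $\hat P$ are heavier than $3H/2$. In our example this holds until about three e-foldings before inflation ends, so their fluctuations on CMB scales are damped by roughly $e^{-70}$.

The only light field besides $\phi$ is the Goldstone mode, which shifts $\vartheta$ at fixed $\psi$. By (6), $\hat P$ adds $2|\hat P|^2(J-2)^2$ to its kinetic coefficient $F^2$. For $f=0.005$ this is a relative correction of $2\times10^{-3}$. Hence, using (9),

$$
{\cal P}_\vartheta=\frac{H^2}{4\pi^2F^2}=\frac{\epsilon H^2}{8\pi^2}=\epsilon^2\,{\cal P}_\zeta .\tag{12}
$$

Two distant regions with different $\vartheta$ are related by a PQ rotation, and the evolution preserves this relation until the QCD epoch. A rotation by $\alpha$ shifts $\vartheta$ by $\alpha/2$. It shifts the QCD angle by $6\alpha$, because the quark charges sum to $3(2\cdot\frac12+\frac12+\frac12)=6$. If the symmetry is not restored, it follows that $|\delta\theta_i|=12|\delta\vartheta|$, whatever the details of reheating. For axion dark matter with $\Omega_a\propto\theta_i^2$ the isocurvature perturbation is ${\cal S}=2\delta\theta_i/\theta_i$, and so

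$$
\frac{{\cal P}_{\cal S}}{{\cal P}_\zeta}=\left(\frac{3r}{2\theta_i}\right)^2 .\tag{13}
$$

The function $K_0$ and the parameters $f$, $\kappa$ and $m$ have dropped out. To include anharmonic effects or other dark matter components, one replaces $2/\theta_i$ by $\partial\ln\Omega_{\rm DM}/\partial\theta_i$.

The Planck limit is ${\cal P}_{\cal S}/{\cal P}_\zeta\lesssim0.04$ [18]. Equation (13) satisfies it for every $r<0.034$ provided $\theta_i>0.26$. For (11) and $\theta_i=1$ the ratio is $2\times10^{-5}$.

Without locking one would instead have $\delta\theta_i=6H/(2\pi\sqrt2|\hat P|)$, which gives

$$
\frac{{\cal P}_{\cal S}}{{\cal P}_\zeta}=\frac{9r}{\theta_i^2}\,\frac{M^2}{|\hat P|^2}.\tag{14}
$$

This is about 24 for the same parameters. Even for $|\hat P|=M$ it exceeds (13) by a factor $4/r$.

## 3 PQ symmetry breaking

The vacuum is generated by the mechanism of ref. [2] (see also [19]). For illustration take $h_2=h_3=h$, with no trilinear soft term for this coupling, and neglect the Dirac couplings. With $X=m_P^2+2m_N^2$ and renormalisation scale $Q_R$, the one-loop equations are

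$$
16\pi^2\frac{dh^2}{d\ln Q_R}=6h^4,\qquad 16\pi^2\frac{dX}{d\ln Q_R}=6h^2X,\qquad 16\pi^2\frac{dm_P^2}{d\ln Q_R}=2h^2X .
$$

Thus $X\propto h^2$. For the boundary values $m_P^2=m_0^2$ and $m_N^2=3m_0^2$ at $M$, the solution is

$$
m_P^2=m_0^2\left[1-\frac73\left(1-\frac{h^2}{h_0^2}\right)\right],\qquad \frac{h_0^2}{h^2}=1+\frac{6h_0^2}{16\pi^2}\ln\frac M{Q_R}.\tag{15}
$$

For $h_0=2$ the squared mass changes sign near $2\times10^{16}$ GeV. It reaches $-m_s^2\equiv-0.57m_0^2$ at $3\times10^{12}$ GeV, where $m_N^2$ is still positive.

Let $A$ be the soft parameter multiplying $fP^3P'/M$. For $|A|^2\ll9m_s^2$, minimising the potential gives

$$
v^2\equiv|\langle P\rangle|^2=\frac{m_sM}{\sqrt3f},\qquad |\mu|=\frac gf\,\frac{|A|\,m_s^2}{3(3m_s^2+m_{P'}^2)},\qquad f_a\simeq\frac{\sqrt2\,v}6 .\tag{16}
$$

We take $m_0=m_{P'}=40$ TeV, so that $m_s=30$ TeV, together with $|A|=10$ TeV and $g=f=0.005$. Then

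$$
v=2.9\times10^{12}\ {\rm GeV},\qquad |\mu|=0.7\ {\rm TeV},\qquad f_a=7\times10^{11}\ {\rm GeV}.
$$

The misalignment density $\Omega_ah^2\simeq0.2\,\theta_i^2(f_a/10^{12}\,{\rm GeV})^{1.19}$ [20] equals that of dark matter for $\theta_i\simeq1$. The see-saw involves only $N_2$ and $N_3$, so the lightest neutrino is essentially massless.

We must now show that $\hat P$ moves from (7) to (16) without oscillating through the origin, since such oscillations can restore the symmetry and produce walls. First set $\delta=0$. The locking term and its gradient then vanish along $\psi=0$, and the homogeneous solution remains on this line. Eliminating $P'$ changes the squared mass of $P$ by at most $|A|^2/9\simeq0.01m_s^2$, which we neglect. The equation of motion is $\ddot{\hat P}+3H\dot{\hat P}+\partial U/\partial\hat P^*=0$, with

$$
U=-3H^2|\hat P|^2+f^2|\hat P|^6+m_P^2(|\hat P|)\,|\hat P|^2 .
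$$

From here on $\epsilon=-\dot H/H^2$ is not assumed small. If $p$ is the pressure and $R$ the scale factor, then $\epsilon-\frac32=p/2H^2$. Define

$$
{\cal E}=|\dot{\hat P}|^2+\tfrac32H\,{\rm Re}(\hat P^*\dot{\hat P})+U,\qquad D=|\dot{\hat P}|^2+3H^2|\hat P|^2+f^2|\hat P|^6\ge0 .
$$

The equation of motion gives the two relations

$$
\frac d{dt}\Big[\frac{R^3}H\big(|\dot{\hat P}|^2+U\big)\Big]=R^3\Big[(\epsilon-3)|\dot{\hat P}|^2+(3+\epsilon)U+\frac{\partial_tU}H\Big],
$$

$$
\frac d{dt}\Big[R^3\,{\rm Re}(\hat P^*\dot{\hat P})\Big]=R^3\Big[|\dot{\hat P}|^2-\tfrac12\frac{\partial U}{\partial\ln|\hat P|}\Big].
$$

Adding $3/2$ times the second to the first, we find the exact identity

$$
\frac d{dt}\left(\frac{R^3{\cal E}}H\right)=R^3\left[\frac p{2H^2}D+\Big(\epsilon+\frac32\Big)m_P^2|\hat P|^2-\frac34\frac{dm_P^2}{d\ln|\hat P|}|\hat P|^2\right].\tag{17}
$$

By (15) the last term is never positive. The middle term is negative below $2\times10^{16}$ GeV. Above that scale $m_P^2/H^2\lesssim10^{-14}$, and the term is negligible. The right-hand side of (17) is therefore non-positive whenever $p\le0$.

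During inflation, (7) gives

$$
{\cal E}=-2H^3M/f<0 .\tag{18}
$$

At $\hat P=0$, on the other hand, ${\cal E}=|\dot{\hat P}|^2\ge0$. It follows that *$\hat P$ cannot reach the origin as long as the pressure is non-positive.* No adiabatic approximation has been used, and the exit from inflation may be arbitrarily abrupt.

The Hubble-induced mass and $f$ also run. We regard (5) as renormalised at the scale $h|\hat P|$ during inflation. Below that scale the neutrino loops make the Hubble-induced mass more negative, as they do the soft mass, and they reduce $f$. Both effects enter through $-\frac34\partial U/\partial\ln|\hat P|$ and add non-positive terms to (17).

The actual pressure $p=\frac12\dot\phi^2-V$ oscillates after inflation. The inflaton equation of motion allows us to write it as

$$
p=\Big(\tfrac12\phi V_{,\phi}-V\Big)+\frac1{2R^3}\frac d{dt}\big(R^3\phi\dot\phi\big).\tag{19}
$$

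If $G$ increases with $|N_1|$, then $\phi\le F$. Hence $\phi V_{,\phi}=2V\phi/F\le2V$, and the first term is never positive. The second term can be integrated by parts in (17). With $\sigma=\phi\dot\phi/4H$, and dropping the soft terms from $\dot D$, this gives

$$
\frac d{dt}\left[\frac{R^3}H({\cal E}-\sigma D)\right]\le-\sigma R^3\Big[(2\epsilon-6)|\dot{\hat P}|^2+12H\,{\rm Re}(\hat P^*\dot{\hat P})+2\epsilon f^2|\hat P|^6\Big].\tag{20}
$$

Near the minimum of $V$, $\sigma$ oscillates with amplitude $3H/4m$. This falls as $R^{-3/2}$, so the correction in (20) does not accumulate with time. Moreover $\rho<m^2\Lambda^2$ implies $H/m<\Lambda/\sqrt3M=0.12$. The conclusion following (18) thus holds for the oscillating inflaton to leading order in $H/m$.

To estimate the margin, consider an abrupt change from de Sitter expansion to matter domination. Then ${\cal E}f/H^3M$ is conserved while $H\gg m_s$, and it keeps the value $-2$. Its minimum possible value is $-2(19/16)^{3/2}=-2.59$, whereas reaching the origin requires $0$. The orbit therefore lies close to the bottom of the well. When $H$ falls below $m_s$, the motion becomes an ordinary damped oscillation about (16).

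Fluctuations must also remain small. Those of $\hat P$ begin at $H/2\pi|\hat P|\simeq3\times10^{-5}$. In the matter era $R^{3/4}\hat P$ moves periodically in $\ln R$, and long-wavelength perturbations of this integrable motion grow at most linearly in $\ln R$. Since $k^2/R^2H^2\propto R$, each shorter mode crosses the resonance bands within about one oscillation. Ref. [15] found that such a crossing produces no effective resonance for the sextic potential.

The inflaton has $V\simeq\frac12m^2\phi^2-m^2\phi^4/3\Lambda^2$, for which the largest Floquet exponent is $\rho/m\Lambda^2$. Its time integral is at most about $2M/\sqrt3\Lambda\simeq6$. Starting from a relative size $m/2\pi\Lambda\simeq4\times10^{-5}$, the inflaton fluctuations therefore stay at or below the per cent level.

The inflaton decays into leptons and higgsinos with width $\Gamma=y^2m/8\pi$, where $y^2=\sum_j|y_j|^2$. For $y=4\times10^{-8}$ this gives

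$$
T_{RH}=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\sqrt{\Gamma M}\simeq6\times10^7\ {\rm GeV}.\tag{21}
$$

Reheating occurs at $H\sim10^{-2}$ GeV, long after $P$ has settled. Before then the plasma has $T^4\simeq0.1\,T_{RH}^2HM$, so that $T/h|\hat P|\lesssim10^{-3}$ at all times. The heavy neutrinos are never thermally populated, and the thermal mass that traps $P$ at the origin in ref. [1] does not arise.

There remains a logarithmic thermal potential [21] of order $(h_t^2h_N^2/16\pi^2)T^4\ln|\hat P|$, where the see-saw requires $h_N^2\simeq5\times10^{-3}$. Relative to $U$ it is largest at $H\simeq m_s$, where the ratio is below $0.1$. The residual oscillation of $P$ has an energy-to-entropy ratio below $T_{RH}v^2/M^2\simeq10^{-4}$ GeV. This is far less than its decay temperature of order $100$ GeV, so it produces no significant entropy.

Finally we turn on $\delta$. The preferred relative phase $\delta x$ then changes as inflation ends, while the force holding $\psi$ there disappears. This perturbs the radial motion only at second order in $\psi-\delta x$. From (6), the charge density $n_P\simeq2|\hat P|^2\dot\psi$ obeys

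$$
\frac d{dt}(R^3n_P)=-\kappa R^3Vx^2|\hat P|^2\sin2(\psi-\delta x).\tag{22}
$$

The contribution per e-folding falls as $R^{-6}$ after inflation, so $R^3n_P$ soon becomes constant. A nonzero value is a second, independent barrier against $\hat P=0$. We write the result as

$$
n_P=2\delta_{\rm eff}\,\frac{H^2M}f .\tag{23}
$$

Rescaling $\hat P$ and $t$ in the equations of motion shows that $\delta_{\rm eff}$ depends only on $\delta$, $\kappa$ and $\Lambda/M$, and it is odd in $\delta$. In the last e-folding $x$ changes by order one and $\psi$ lags behind $\delta x$. We therefore expect $\delta_{\rm eff}$ to be a modest fraction of $\delta$, but we have not evaluated the coefficient.

The total PQ charge is conserved and was diluted to zero by inflation. The inflaton must therefore carry an asymmetry $n_{N_1}=2n_P$. Its Dirac mass and its decays conserve lepton number, with $L(N_1)=-1$. Wavefunction mixing induces a Majorana splitting of order $10^{-4}y^2v$, but this is much smaller than $\Gamma$. Washout through $N_{2,3}$ exchange is negligible at the temperature (21).

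Using $\rho/s=3T_{RH}/4$ and the sphaleron factor $8/23$, we obtain

$$
\frac{n_B}s=\frac8{23}\,\frac{4\delta_{\rm eff}}{3fM}\,\frac{3T_{RH}}4=\frac8{23}\,\frac{\delta_{\rm eff}T_{RH}}{fM}.\tag{24}
$$

The observed value $8.7\times10^{-11}$ requires $\delta_{\rm eff}T_{RH}\simeq3\times10^6$ GeV for $f=0.005$. For the temperature (21) this means $\delta_{\rm eff}\simeq0.05$.

The asymmetry depends on $\psi$ and not on $\vartheta$, so it carries no isocurvature perturbation. The slow rotation of $P$ shifts $\theta_i$ by the same amount everywhere and leaves (13) unchanged.

## 4 Conclusion

We have shown that sneutrino inflation is compatible with PQ breaking by neutrino loops when the inflaton has a Dirac mass with one extra singlet. The model keeps the see-saw, the $\mu$-term and the invisible axion of refs. [1,2], and it evades the stability bound of ref. [5]. Our example has $n_s\simeq0.973$, $r\simeq0.003$, an axion dark matter particle of mass about $8\ \mu$eV and an essentially massless lightest neutrino. Locking the PQ phase to the inflaton gives the isocurvature relation (13), and the identity (17) explains why the symmetry stays broken. The same coupling supplies a baryon asymmetry at a reheat temperature far below the heavy neutrino masses.

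These results are established to different degrees. Equation (13) holds at leading order in slow roll, and (17) is exact for the homogeneous field. Its application to the oscillating inflaton is made to leading order in $H/m\lesssim0.1$. We have estimated the correction (20) and the growth of fluctuations, but have not bounded them rigorously or simulated them. The baryon asymmetry contains the uncomputed coefficient $\delta_{\rm eff}$.

We have also assumed the Kähler potential (5) and a global PQ symmetry, so the axion quality problem is not addressed. The relic density of the lightest superpartner depends on the gaugino and axino masses, which we have left unspecified.
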